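\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\lie}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}

\title[Minuscule Schubert varieties and corner derivatives]{Minuscule Schubert varieties: Chain polytopes, PBW bases, and corner derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Biswal and Fourier on the PBW-graded Demazure modules for multiples $m\omega_i$ of a fundamental weight of $\lie{sl}_{n+1}$. The theorem provides a monomial basis, indexed by the lattice points of a chain polytope, and generators of the defining ideal. Both are obtained by induction on $m$ from one operator, the product of the partial derivatives at the corners of a Young diagram. The proof needs no monomial order, straightening law or dimension count.
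\end{abstract}

\maketitle

\section*{Introduction}

Monomial bases indexed by the lattice points of a polytope are a standard source of toric degenerations of Schubert varieties. For the Schubert varieties in the Grassmannian $\operatorname{Gr}(i,n+1)$, Biswal and Fourier \cite{BF15} constructed such bases, compatible with the PBW filtration, and determined the relations. We give a simpler proof of their result.

Let $\lie{sl}_{n+1}=\lie n^-\oplus\lie h\oplus\lie n^+$ and $\lie b=\lie h\oplus\lie n^+$, with positive roots $R^+$ and root vectors $e_\alpha,f_\alpha$. Fix $1\le i\le n$, and let $v_m$ be a highest weight vector of the simple module $V(m\omega_i)$. Let $W^i$ be the set of minimal length representatives of $S_{n+1}/(S_i\times S_{n+1-i})$, and let $w_0$ be its longest element. For $w\in W^i$ put
\[
R^-_w=\{\alpha\in R^+\mid w(\alpha)\notin R^+\},\qquad \lie n^-_w=\langle f_\alpha\mid\alpha\in R^-_w\rangle .
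\]
In the usual order on roots, $R^-_w$ is a Young diagram. We write $\cC_w$ for its chain polytope, and $f^\bs=\prod_\alpha f_\alpha^{s_\alpha}$ for an exponent vector $\bs$.

The Demazure module $V_w(m\omega_i)=U(\lie b)v_{w(m\omega_i)}$ is generated by an extremal vector of weight $w(m\omega_i)$, and it is the translate by $w$ of $U(\lie n^-_w)v_m$. Both are cyclic modules, so they are filtered by PBW degree; a superscript $a$ denotes the associated graded module. Then $(U(\lie n^-_w)v_m)^a\cong S(\lie n^-_w)/I_{m,w}$ for an ideal $I_{m,w}$. Finally, $\lie n^+$ acts by derivations on $S(\lie n^-)\cong S(\lie{sl}_{n+1}/\lie b)$, and we denote this action by a dot. The first main theorem of \cite{BF15} reads as follows.

\begin{theorem*}[Biswal--Fourier]
For $w\in W^i$ and $m\ge0$ the following hold.
\begin{enumerate}
\item The vectors $f^\bs v_m$, with $\bs$ a lattice point of $m\cC_w$, form a basis of $(U(\lie n^-_w)v_m)^a$.
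\item The ideal $I_{m,w}$ is generated by $S(\lie n^-_w)\cap\sum_{\alpha\in R^-_w}U(\lie n^+).f_\alpha^{m+1}$.
\item The vectors $\prod_{\alpha\in R^-_w}e_{-w(\alpha)}^{s_\alpha}\,v_{w(m\omega_i)}$, with $\bs$ a lattice point of $m\cC_w$, form a basis of $V_w(m\omega_i)^a$.
\item If $w\le\tau\in W^i$ in the Bruhat order, then $m\cC_w$ is a face of $m\cC_\tau$.
\item $m\cC_{w_0}$ is the polytope $P(m\omega_i)$ of \cite{BD15}.
\end{enumerate}
\end{theorem*}

The content lies in (1) and (2). To a Young diagram $Q$ of roots we attach the operator
\[
\partial_Q=\prod_{\theta\text{ a corner of }Q}\frac{\partial}{\partial f_\theta}.
\]
It lowers $m$ by one in each of the three objects involved: the polytope (Lemma~\ref{lem-chain}), the ideal proposed in (2) (Lemma~\ref{lem-ideal}), and the annihilator of $v_m$ (Lemma~\ref{lem-ann}). The first two facts give spanning, and the first and third give linear independence. Both inductions start at the trivial module.

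\begin{example*}
Take $\operatorname{Gr}(2,4)$ and $w=w_0$, and write $f_{k,j}$ for $f_{\alpha_k+\dots+\alpha_j}$. The diagram $Q$ is a $2\times2$ square, and $\partial_Q=\partial/\partial f_{1,3}$. For $m=1$ the monomial $f_{1,3}f_{2,2}$ lies outside the polytope. Its derivative $f_{2,2}=-e_{\alpha_1}e_{\alpha_3}.f_{1,3}$ is a relation for $m=0$. Integrating underneath the raising operators gives a relation for $m=1$:
\[
-e_{\alpha_1}e_{\alpha_3}.\tfrac12f_{1,3}^2=f_{1,3}f_{2,2}+f_{1,2}f_{2,3}.
\]
It has the same derivative as our monomial, so the difference of the two lives on a smaller diagram. This is all the proof needs to know about the relation.
\end{example*}

The case $w=w_0$ goes back to Feigin, Fourier and Littelmann \cite{FFL11}, who treat all dominant weights. Their method underlies \cite{BD15,BF15,Fou16,Fei24}. One fixes a monomial order and proves a straightening law by finding the leading term of a product of raising operators applied to a power of a root vector. Independence then comes from the fundamental modules, a Minkowski decomposition, and leading terms in tensor products \cite{FFL17}. For simple modules, direct leading term proofs of independence appear in \cite{FFR16,Mak24}; there spanning rests on knowing that the number of lattice points equals the dimension. Two recent papers treat the full rectangle through the RSK correspondence. Price, Stelzer and Sverrisd\'ottir \cite{PSS26} combine it with the Cauchy decomposition to obtain the monomials in (1) as the standard monomials of an ideal of generalized permanents. Feigin and Makhlin \cite{FM26} combine it with Greene's theorem to obtain bases for a family of modules that includes $V(m\omega_i)$.

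Our proof uses no monomial order, straightening law, dimension formula or RSK correspondence, and it does not use the case $w=w_0$ as an input. Several ideas in it are borrowed. The action of the raising operators and the passage to a tensor product are taken from \cite{FFL11}. Removing an extremal antichain from a lattice point is the mechanism behind Stanley's transfer map \cite{Sta86}, and it is used in \cite{BF15} to prove normality. The induction on degree and diagram is modelled on classical standard monomial theory \cite{Hod43,Mus72}, with $\partial_Q$ playing the role dual to multiplication by a Pl\"ucker coordinate. The step that appears to be new is to use the fact that $\partial_Q$ commutes with the raising operators, which reduces spanning to integrating a monomial. We do not revisit the further results of \cite{BF15} on Kogan faces and degenerations.

\section{Shapes and polytopes}

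\subsection{Shapes and corners}
Write $\alpha_{k,j}=\alpha_k+\dots+\alpha_j$. The positive roots involving $\alpha_i$ form the rectangle
\[
\cP=\{\alpha_{k,j}\mid 1\le k\le i\le j\le n\},\qquad
\alpha_{k',j'}\ge\alpha_{k,j}\iff k'\le k\text{ and }j'\ge j .
\]
A \emph{shape} is a downward closed subset $Q\subseteq\cP$, possibly empty. Its \emph{corners} are its maximal elements, and $\bc_Q\in\Z^\cP$ is the indicator vector of the set of corners. We regard $\R^Q$ as a coordinate subspace of $\R^\cP$. For $\bs\in\Z_{\ge0}^\cP$, let $\sh(\bs)$ be the smallest shape containing the support of $\bs$. For $\bs\in\Z_{\ge0}^Q$, we have $\sh(\bs)=Q$ if and only if $\bs\ge\bc_Q$ coordinatewise.

\subsection{Chain polytopes}
The $m$-th dilation of the chain polytope \cite{Sta86} of a shape $Q$ is
\[
m\cC_Q=\Big\{\bs\in\R_{\ge0}^Q\ \Big|\ \sum_{\alpha\in\mathbf p}s_\alpha\le m\text{ for all chains }\mathbf p\subseteq Q\Big\}.
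\]
A subset of a chain is a chain, so
\begin{equation}\label{eq-face}
m\cC_Q=m\cC_\cP\cap\R^Q .
\end{equation}

\begin{lemma}\label{lem-chain}
Let $m\ge1$ and $\bs\in\Z_{\ge0}^Q$. Then $\bs+\bc_Q\in m\cC_Q$ if and only if $\bs\in(m-1)\cC_Q$.
\end{lemma}
\begin{proof}
If $Q$ is non-empty, every maximal chain of $Q$ contains exactly one corner. If $Q$ is empty, both conditions hold.
\end{proof}

\section{Roots and Weyl group elements}

\subsection{Preliminaries}
For $\alpha=\alpha_{k,j}$ we take the matrix units $e_\alpha=E_{k,j+1}$ and $f_\alpha=E_{j+1,k}$. The $f_\alpha$ with $\alpha\in\cP$ commute. For a shape $Q$ we put
\[
S_Q=\C[f_\alpha\mid\alpha\in Q],\qquad S=S_\cP .
\]
The shape of a monomial $f^\bs$ is $\sh(\bs)$.

Let $\lie l^+\subset\lie n^+$ be the subalgebra spanned by the $e_\gamma$ with $\gamma\in R^+\setminus\cP$. For such $\gamma$ and for $\beta\in\cP$,
\begin{equation}\label{eq-action}
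e_\gamma.f_\beta=[e_\gamma,f_\beta]=\begin{cases}\pm f_{\beta-\gamma}&\text{if }\beta-\gamma\in\cP,\\0&\text{otherwise.}\end{cases}
\end{equation}
In the first case $\beta-\gamma<\beta$. Hence $\lie l^+$ acts by derivations on every $S_Q$.

\subsection{Weyl group elements and shapes}\label{sec-weyl}
A permutation $w\in W^i$ is increasing on $\{1,\dots,i\}$ and on $\{i+1,\dots,n+1\}$. For $k\le i$, exactly $w(k)-k$ of the values on the second set are smaller than $w(k)$. Therefore
\[
R^-_w=\{\alpha_{k,j}\in\cP\mid j\le\ell_k\},\qquad\text{where }\ell_k=w(k)-k+i-1 .
\]
Since $\ell_1\le\dots\le\ell_i$, this is a shape, and $\cC_w$ means $\cC_{R^-_w}$. We have $R^-_{w_0}=\cP$. In $W^i$, the Bruhat relation $w\le\tau$ holds if and only if $w(k)\le\tau(k)$ for all $k\le i$ \cite[\S2.4]{BB05}, that is, if and only if $R^-_w\subseteq R^-_\tau$.

\subsection{Sums of corners}
Put $\wt\bt=\sum_\alpha t_\alpha\alpha$.

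\begin{lemma}\label{lem-weight}
Let $Q$ be a shape, and let $\bt\in\Z_{\ge0}^\cP$ satisfy $\wt\bt=\wt\bc_Q$. Then $\bt=\bc_Q$ or $\sh(\bt)\supsetneq Q$.
\end{lemma}
\begin{proof}
Let $\theta=\alpha_{k,j}$ be a corner, and consider the linear form $\varphi(\sum_pa_p\alpha_p)=a_k+a_j-a_i$. On $\cP$ it equals $1$ at the roots $\ge\theta$, equals $0$ at the roots incomparable with $\theta$, and is $\le0$ at the roots $<\theta$. The corners are pairwise incomparable, so $\varphi(\wt\bt)=\varphi(\wt\bc_Q)=1$. Thus the support of $\bt$ contains a root $\ge\theta$. This holds for every corner, so $\sh(\bt)\supseteq Q$. If equality holds, then $\bt-\bc_Q$ is non-negative and has weight $0$, so it vanishes.
\end{proof}

\section{PBW-graded modules: bases and relations}

\subsection{Bases and relations for a shape}
For $m\ge0$ and a shape $Q$ we use three spaces:
\begin{itemize}
\item $B_m(Q)\subseteq S_Q$ is the span of the $f^\bs$ with $\bs\in m\cC_Q\cap\Z^Q$;
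\item $J_m(Q)$ is the ideal of $S_Q$ generated by the spaces $U(\lie l^+).f_\alpha^{m+1}$, $\alpha\in Q$;
\item $I_m$ is the annihilator of $v_m$ in $S$.
\end{itemize}
By the Leibniz rule, $J_m(Q)$ is the smallest $\lie l^+$-stable ideal of $S_Q$ containing all $f_\alpha^{m+1}$ with $\alpha\in Q$. The ideal $I_m$ contains these powers by $\lie{sl}_2$-theory, and it is $\lie l^+$-stable because $\lie l^+v_m=0$. Hence
\begin{equation}\label{eq-incl}
J_m(Q)\subseteq I_m .
\end{equation}
Both $B_m(Q)$ and $J_m(Q)$ increase with $Q$.

\begin{theorem}\label{thm-shape}
For every shape $Q$ and every $m\ge0$,
\[
S_Q=B_m(Q)\oplus J_m(Q)\qquad\text{and}\qquad I_m\cap S_Q=J_m(Q).
\]
\end{theorem}

We prove this in Sections~\ref{sec-span} and~\ref{sec-indep}. First we translate it into the statement of the introduction.

\begin{proof}[Proof of the theorem of Biswal and Fourier]
Let $Q=R^-_w$, so that $U(\lie n^-_w)=S(\lie n^-_w)=S_Q$.

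(1) The weight of $f^\bs v_m$ determines the degree of $f^\bs$, through the coefficient of $\alpha_i$ in $\wt\bs$. So $S_Qv_m$ is graded by degree, and this grading splits the PBW filtration. Thus $(S_Qv_m)^a\cong S_Qv_m$ and $I_{m,w}=I_m\cap S_Q$. Now apply Theorem~\ref{thm-shape}.

(2) Grade $S^{m+1}(\lie n^-)$ by the number of factors $f_\beta$ with $\beta\in\cP$. The operators in $\lie l^+$ preserve this number, and the $e_\gamma$ with $\gamma\in\cP$ lower it. The powers $f_\alpha^{m+1}$ with $\alpha\in Q$ lie in the top component, as does all of $S^{m+1}(\lie n^-_w)$. So the intersection in (2) equals $\sum_{\alpha\in Q}U(\lie l^+).f_\alpha^{m+1}$, which generates $J_m(Q)=I_{m,w}$.

(3) Let $\dot w\in SL_{n+1}$ be a lift of $w$. Then $\dot w^{-1}\lie b\dot w=\lie n^-_w\oplus\lie q$ with $\lie q\subseteq\lie b$, so $\lie q$ preserves the line $\C v_m$. By the PBW theorem, with the factors from $\lie q$ placed on the right, $\dot w$ maps $U(\lie n^-_w)v_m$ onto $V_w(m\omega_i)$ and identifies the two PBW filtrations. As $\dot wf_\alpha\dot w^{-1}$ is a non-zero multiple of $e_{-w(\alpha)}$, the claim follows from (1).

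(4) By Section~\ref{sec-weyl} and \eqref{eq-face}, $m\cC_w$ is the face of $m\cC_\tau$ on which $s_\alpha=0$ for all $\alpha\in R^-_\tau\setminus R^-_w$.

(5) The polytope $P(m\omega_i)\subset\R_{\ge0}^\cP$ is defined by bounding by $m$ the sum of the coordinates along each directed path in the Hasse diagram of $\cP$. Every chain lies on such a path, so $P(m\omega_i)=m\cC_\cP=m\cC_{w_0}$.
\end{proof}

\subsection{The spanning property}\label{sec-span}
Recall that $\partial_Q$ is the product of the $\partial/\partial f_\theta$ over the corners $\theta$ of $Q$; in particular $\partial_\emptyset=\mathrm{id}$. It sends $f^{\bs+\bc_Q}$ to a non-zero multiple of $f^\bs$, and it kills the monomials not divisible by $f^{\bc_Q}$. So Lemma~\ref{lem-chain} gives
\begin{equation}\label{eq-B}
\partial_QB_m(Q)=B_{m-1}(Q)\qquad(m\ge1).
\end{equation}
The relations behave in the same way.

\begin{lemma}\label{lem-ideal}
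For $m\ge1$ we have $\partial_QJ_m(Q)=J_{m-1}(Q)$.
\end{lemma}
\begin{proof}
For $r\ge0$, let $N_r\subseteq S_Q$ be the monomial ideal generated by the $f_\theta^{r+1}$ with $\theta$ a corner. We first check that
\[
J_r(Q)=U(\lie l^+).N_r .
\]
The right side is $\lie l^+$-stable and contained in the left side. It is an ideal, by induction on the number of operators and the Leibniz rule $h\,(x.g)=x.(hg)-(x.h)\,g$ for $x\in\lie l^+$ and $g,h\in S_Q$. If $\beta$ covers $\alpha$ in $Q$, then $e_{\beta-\alpha}^{r+1}.f_\beta^{r+1}=\pm(r+1)!\,f_\alpha^{r+1}$ by \eqref{eq-action}. Descending from the corners, we see that the right side contains every $f_\alpha^{r+1}$ with $\alpha\in Q$. This proves the equality.

By \eqref{eq-action}, a corner variable $f_\theta$ never occurs in $x.f_\beta$ for $x\in\lie l^+$ and $\beta\in Q$. So the derivations $x$ and $\partial/\partial f_\theta$ of $S_Q$ commute. Looking at monomials, we have $\partial_QN_m=N_{m-1}$. Therefore
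\[
\partial_QJ_m(Q)=U(\lie l^+).\partial_QN_m=U(\lie l^+).N_{m-1}=J_{m-1}(Q).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-span}
For all $Q$ and $m\ge0$ we have $S_Q=B_m(Q)+J_m(Q)$.
\end{proposition}
\begin{proof}
For $m=0$ the first summand is $\C$ and the second contains all the variables. Let $m\ge1$. We use induction on $m$ and, for fixed $m$, on $|Q|$. For $g\in S_Q$, the induction hypothesis, \eqref{eq-B} and Lemma~\ref{lem-ideal} give
\[
\partial_Qg\in B_{m-1}(Q)+J_{m-1}(Q)=\partial_Q\big(B_m(Q)+J_m(Q)\big).
\]
After subtracting an element of $B_m(Q)+J_m(Q)$, we may thus assume that $\partial_Qg=0$. Then each monomial of $g$ misses some corner $\theta$. It lies in $S_{Q\setminus\{\theta\}}$, and hence in $B_m(Q)+J_m(Q)$ by induction on $|Q|$.
\end{proof}

\subsection{Linear independence}\label{sec-indep}

\begin{lemma}\label{lem-ann}
Let $m\ge1$ and $g\in I_m$, and let $Q$ be maximal among the shapes of the monomials of $g$. Then $\partial_Qg\in I_{m-1}$.
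\end{lemma}
\begin{proof}
Realize $v_m$ as $v_1\otimes v_{m-1}\in V(\omega_i)\otimes V((m-1)\omega_i)$. Each $f_\alpha$ acts as $f_\alpha\otimes1+1\otimes f_\alpha$, so Taylor's formula gives
\[
0=g\,v_m=\sum_{\bt\in\Z_{\ge0}^\cP}\frac1{\bt!}\,f^\bt v_1\otimes(\partial^\bt g)\,v_{m-1},
\]
where $\bt!=\prod_\alpha t_\alpha!$ and $\partial^\bt=\prod_\alpha(\partial/\partial f_\alpha)^{t_\alpha}$. Project the first factor onto the weight $\omega_i-\wt\bc_Q$. This leaves the terms with $\wt\bt=\wt\bc_Q$. By Lemma~\ref{lem-weight}, either $\bt=\bc_Q$ or $\sh(\bt)\supsetneq Q$. In the second case $\partial^\bt g=0$, because $Q$ is maximal. Hence
\[
f^{\bc_Q}v_1\otimes(\partial_Qg)\,v_{m-1}=0 .
\]
Now $v_1=u_1\wedge\dots\wedge u_i$ for the standard basis $u_1,\dots,u_{n+1}$ of $\C^{n+1}$. The monomial $f^{\bc_Q}$ replaces $u_k$ by $u_{j+1}$ for each corner $\alpha_{k,j}$. Distinct corners have distinct $k$ and distinct $j$, so $f^{\bc_Q}v_1\ne0$. It follows that $(\partial_Qg)\,v_{m-1}=0$.
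\end{proof}

\begin{proposition}\label{prop-indep}
For all $m\ge0$ we have $B_m(\cP)\cap I_m=0$.
\end{proposition}
\begin{proof}
This is clear for $m=0$. Let $m\ge1$, suppose that $0\ne g\in B_m(\cP)\cap I_m$, and choose $Q$ as in Lemma~\ref{lem-ann}. By maximality, the monomials of $g$ that survive $\partial_Q$ are exactly those of shape $Q$. They go to non-zero multiples of distinct monomials, which lie in $B_{m-1}(Q)$ by \eqref{eq-face} and \eqref{eq-B}. So $0\ne\partial_Qg\in B_{m-1}(\cP)\cap I_{m-1}$, which is impossible by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-shape}]
By \eqref{eq-incl} and Proposition~\ref{prop-indep}, the sum in Proposition~\ref{prop-span} is direct. The space $I_m\cap S_Q$ contains $J_m(Q)$ and meets its complement $B_m(Q)$ trivially, so it equals $J_m(Q)$.
\end{proof}

\end{document}
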